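# A converse to the inequalities of Macaulay and Plünnecke

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which sequences occur as $(|A|,|2A|,\dots,|nA|)$ for a finite set $A$ of integers? The theorems of Macaulay and Plünnecke give necessary conditions. We prove that every integer sequence satisfying them with a constant margin occurs exactly, in $\mathbb Z$ and in every other infinite abelian group. The margin in Macaulay's condition may be arbitrarily small. Up to constant factors, Plünnecke's inequalities alone characterize the growth sequences, so they generate all multiplicative inequalities among the numbers $|hA|$. For fixed $n$, almost every sequence allowed by Macaulay's theorem comes from a set of integers. We also prove the full family of Plünnecke inequalities for standard graded domains, and so obtain the same description of their Hilbert functions.

## 1. Introduction

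Let $A$ be a finite nonempty subset of an abelian group, and let $hA$ be its $h$-fold sumset. Fix $n\ge2$. The *growth sequence* of $A$ is $(d_1,\dots,d_n)$, where $d_h=|hA|$. We always put $d_0=1$.

Eliahou and Mazumdar [EM1] ask for a characterization of the growth sequences in a given abelian group. They also ask how far from optimal the bounds from Macaulay's theorem are in that group.

### Two necessary conditions

**Macaulay.** A growth sequence is an initial segment of the Hilbert function of a standard graded algebra, so it obeys Macaulay's bound $d_{h+1}\le d_h^{\langle h\rangle}$ [M, EM1]. In the condensed form of [E], if $d_h=\binom yh$ with $y\ge h$ real, then $d_{h+1}\le\binom{y+1}{h+1}$. Throughout we write
$$x_h=(h!\,d_h)^{1/h}.$$
Since $x_h\ge y-h+1$ and $x_{h+1}\le y+1$, we get
$$x_{h+1}\le x_h+h. \tag{M}$$

**Plünnecke.** If $|X+jA|\le\alpha|X|$ and $h\ge j$, then some nonempty $X'\subseteq X$ satisfies $|X'+hA|\le\alpha^{h/j}|X'|$ [Pl, Ru]. Taking $X=aA$ and $j=b-a$ gives
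$$P(a,b,h):\qquad \frac{d_b}{d_a}\ \ge\ \Big(\frac{d_h}{d_a}\Big)^{(b-a)/h}\qquad(0\le a<b\le h\le n).$$
We call a sequence of positive reals satisfying all these inequalities a *Plünnecke sequence*. The cases $b=h$, together with $d_2\le d_1^2$, show that $1\le d_1\le\dots\le d_n$.

### Previous results

- Eliahou and Mazumdar [EM2] showed that Macaulay's bounds are attained in abelian semigroups. Their result does not apply to groups.
- Ruzsa [Ru] showed that the bound $d_3\le\min(d_2^{3/2},d_2^3/d_1^2)$ is sharp up to constant factors. Hegde [He] proved inverse and stability results for the first of these two bounds.
- Rajagopal [Ra] determined the possible values of a single term $|hA|$ for $A\subset\mathbb Z$, with $h$ fixed and $|A|$ large. He notes that his work does not characterize the possible tuples.
- Kravitz [K] showed that the signs of $|hA|-|hB|$ for $h\le n$ can be prescribed. Fox, Kravitz and Zhang [FKZ] showed that the differences themselves can be prescribed. Neither result prescribes the sizes.
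- Shin [Sh] and Han and Zhong [HZ] treat the opposite regime, in which $|A|$ or the doubling constant is bounded and $h\to\infty$.

### New results

**Theorem 1 (exact realization).** *Let $G$ be an infinite abelian group, let $n\ge2$, and let $0<\varepsilon<1$. There is a constant $C=C(n,\varepsilon,G)$ with the following property. Suppose that positive integers $d_1,\dots,d_n$ satisfy*
$$x_{h+1}\le(1-\varepsilon)x_h\qquad(1\le h<n), \tag{1}$$
$$\frac{d_b}{d_a}\ge C\Big(\frac{d_h}{d_a}\Big)^{(b-a)/h}\qquad(1\le a<b\le h\le n). \tag{2}$$
*Then there is a set $A\subset G$ with $|hA|=d_h$ for every $h=1,\dots,n$.*

If constant factors are ignored, no margin is needed.

**Theorem 2 (characterization up to constants).** *Let $G$ be an infinite abelian group. There is $C'=C'(n,G)$ such that, for every Plünnecke sequence $(d_1,\dots,d_n)$, some $A\subset G$ satisfies*
$$d_h\le|hA|\le C'd_h\qquad(1\le h\le n).$$

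Macaulay's theorem characterizes the Hilbert functions of standard graded algebras. The corresponding question for integral domains is a long-standing problem; see [St] for the general programme. We answer it to the same precision.

**Theorem 3 (graded domains).** *Let $\Bbbk$ be a field. The Hilbert function $d_h=\dim_\Bbbk R_h$ of every standard graded $\Bbbk$-domain $R$ satisfies all the inequalities $P(a,b,h)$. Conversely, Theorems 1 and 2 hold with $|hA|$ replaced by the Hilbert function of such a domain.*

Lecouvey [L] proved a linear version of Plünnecke's theorem in the case $j=1$. Theorem 3 needs every $j$.

In the following consequences, $G$ is any fixed infinite abelian group.

**Corollary 4 (Plünnecke's inequalities are complete).** *Let $\alpha_1,\dots,\alpha_n\in\mathbb R$. The product $\prod_h|hA|^{\alpha_h}$ is bounded above over all finite nonempty $A\subset G$ if and only if the inequality $\prod_h d_h^{\alpha_h}\le1$ is a product of nonnegative powers of the following $\binom n3+n$ inequalities:*
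$$P(a,b,h)\ \ (1\le a<b<h\le n),\qquad P(0,h-1,h)\ \ (2\le h\le n),\qquad d_{n-1}\le d_n.$$
*None of these can be omitted.*

**Corollary 5 (almost all Macaulay sequences occur).** *Fix $n$ and let $k\to\infty$. Among the sequences $(k,d_2,\dots,d_n)$ of positive integers allowed by Macaulay's theorem, a proportion $1-o(1)$ are growth sequences of subsets of $G$. The number of growth sequences of $k$-element subsets of $G$ is*
$$(1+o(1))\prod_{h=2}^n\frac{k^h}{(h-1)!\,\big(h+(h+1)+\dots+n\big)}.$$

For example, $k$-element sets of integers give $(1+o(1))k^5/30$ different pairs $(|2A|,|3A|)$.

Following [EM1], let $\omega_G(h,i,m)$ be the minimum (for $i<h$) or the maximum (for $i>h$) of $|iA|$ over sets $A\subset G$ with $|hA|=m$.

**Corollary 6.** *For fixed distinct $h,i\ge1$, we have $\omega_G(h,i,m)=(1+o(1))\,(h!\,m)^{i/h}/i!$ as $m\to\infty$.*

### Method and notation

Section 2 builds sets whose sums have the right orders of magnitude. Section 3 builds sets in which prescribed sums are direct, while all other sums are unchanged when most points are deleted. In Section 4 we take the product of the two constructions. This turns the equations $|hA|=d_h$ into a triangular polynomial system, which we solve in integers.

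Sections 2–4 treat $G=\mathbb Z$. We may work in any *lattice* $\mathbb Z^N$, because some homomorphism $\mathbb Z^N\to\mathbb Z$ is injective on the finite set $A\cup\dots\cup nA$.

For a family of sets $(B_v)_{v\in\mathcal V}$ and a multiset $\sigma$ of indices, write $B_\sigma=\sum_{v\in\sigma}B_v$. Both this sum and $|\sigma|$ count multiplicities. The sum is *direct* if the addition map $\prod_{v\in\sigma}B_v\to B_\sigma$ is injective.

## 2. Realization up to constant factors

The next construction generalizes Ruzsa's example of a box together with long coordinate axes [Ru].

**Lemma 7.** *Let a finite set $\mathcal V$ be partitioned into blocks $K$, each with a rank $q(K)\in\{1,\dots,n\}$. Write $q(v)$ for the rank of the block containing $v$. There is $c\ge1$, depending only on these data, with the following property. For every Plünnecke sequence $(D_1,\dots,D_n)$ there are finite sets $Q_v$ in a lattice such that:*

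1. *$D_q^{1/q}\le|Q_v|\le cD_q^{1/q}$, where $q=q(v)$;*
2. *$Q_\sigma$ is direct whenever $\sigma$ is a subset of a block $K$ and $|\sigma|\le q(K)$;*
3. *$|Q_\sigma|\le cD_{|\sigma|}$ for every multiset $\sigma$ with $|\sigma|\le n$.*

*Proof.* Let $T=\bigotimes_K\mathbb Q^{q(K)}=\mathbb Q^t$. In each block $K$ choose vectors $w_v\in\mathbb Q^{q(K)}$, $v\in K$, such that any $q(K)$ or fewer are linearly independent. Vandermonde vectors will do. For $v\in K$ put
$$T_v=\mathbb Qw_v\otimes\bigotimes_{K'\ne K}\mathbb Q^{q(K')}\subseteq T,\qquad \dim T_v=t/q(K).$$

For a subspace $W\subseteq T$ and real $r\ge1$, let $W[r]=W\cap\mathbb Z^t\cap[-r,r]^t$. Projecting injectively onto $\dim W$ of the coordinates gives $|W[r]|\le(3r)^{\dim W}$. Using a basis of integer vectors for each $T_v$, fix $\kappa\ge1$ such that $|T_v[\kappa r]|\ge r^{\dim T_v}$ for all $v$ and all $r\ge1$.

Put $r_m=(D_m/D_{m-1})^{1/t}\ge1$, and define
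$$Q_v=\prod_{m\le q(v)}T_v[\kappa r_m]\times\prod_{m>q(v)}\{0\}\ \subset(\mathbb Z^t)^n.$$
Property 1 follows from $\prod_{m\le q}r_m^{t/q}=D_q^{1/q}$. Property 2 holds because the subspaces $T_v$, $v\in\sigma$, are independent.

For property 3, let $s=|\sigma|$. Let $z_K$ be the dimension of the span of the $w_v$ with $v\in\sigma\cap K$, so that $\sum_Kz_K\le s$. Let $W_m$ be the sum of the $T_v$ with $v\in\sigma$ and $q(v)\ge m$. The quotient $T/W_m$ is a tensor product of quotients of the factors, so
$$\dim T/W_m=t\prod_{K:\,q(K)\ge m}\Big(1-\frac{z_K}{q(K)}\Big).$$
Write $f(m)=\log D_m$. Since $Q_\sigma\subseteq\prod_mW_m[n\kappa r_m]$, we get $|Q_\sigma|\le(3n\kappa)^{nt}e^{F(z)}$, where
$$F(z)=\sum_{m=1}^n\big(f(m)-f(m-1)\big)\Bigg(1-\prod_{K:\,q(K)\ge m}\Big(1-\frac{z_K}{q(K)}\Big)\Bigg).$$

It remains to prove that $F(z)\le f(s)$ for every integer vector $z$ with $0\le z_K\le q(K)$ and $\sum z_K\le s$. We use the pipage rounding of Ageev and Sviridenko [AS].

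Call $K$ *full* if $z_K=q(K)$, and *partial* if $0<z_K<q(K)$. If $K$ and $K'$ are both partial, replace $(z_K,z_{K'})$ by $(z_K+\theta,z_{K'}-\theta)$. Each product in $F$ becomes a polynomial in $\theta$ of degree at most two, with nonpositive coefficient of $\theta^2$. Thus $F$ is convex in $\theta$. We can therefore move to an endpoint of the allowed range of $\theta$ without decreasing $F$. This preserves integrality and $\sum z_K$, and it reduces the number of partial blocks. So we may assume that at most one block is partial.

Let $a$ be the largest rank of a full block, or $a=0$ if there is none. If no partial block has rank greater than $a$, then $F(z)=f(a)\le f(s)$. Otherwise let the partial block $K$ have rank $h>a$, and put $j=z_K$. Then $a+j\le s$ and
$$F(z)=f(a)+\frac jh\big(f(h)-f(a)\big).$$
If $a+j\le h$, this is at most $f(a+j)$ by $P(a,a+j,h)$. If $a+j>h$, it is at most $f(h)$. In both cases $F(z)\le f(s)$. ∎

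**Proof of Theorem 2 for $\mathbb Z$.** For each $h\le n$ take a block $K_h$ of size $h$ and rank $h$. Apply Lemma 7 with $D=d$, and let $A=\bigcup_vQ_v$. Properties 1 and 2 give $|hA|\ge|Q_{K_h}|\ge d_h$. Property 3 gives $|hA|\le|\mathcal V|^hc\,d_h$. ∎

## 3. An absorption lemma

Let $\Delta$ be a simplicial complex on a finite set $\mathcal V$ with $|\mathcal V|\ge3$. That is, $\Delta$ is a family of subsets, called *faces*, which contains all singletons and is closed under taking subsets. A *nonface* is a multiset of vertices that is not a face. In particular, every multiset with a repeated vertex is a nonface.

**Lemma 8.** *For every $\delta>0$ there are an integer $M$ and finite nonempty sets $S_v\subseteq U_v$ $(v\in\mathcal V)$ in a lattice, with $|U_v|=M$ and $|S_v|\le\delta M$, such that:*

- *(a) $U_\sigma$ is direct for every face $\sigma$;*
- *(b) $S_\sigma=U_\sigma$ for every nonface $\sigma$.*

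*Proof.* Call a system of finite nonempty sets $S_v\subseteq U_v$ *good* if it satisfies (a) and (b). The Cartesian product of good systems, taken vertex by vertex, is good.

It suffices to find, for each $w\in\mathcal V$, a good system with $S_w\ne U_w$. Indeed, a product of high powers of these systems has $|S_v|\le\delta|U_v|$ for every $v$. We can then equalize the sizes $|U_v|$ by one more product, with a system in which the sets $S_v=U_v$ are disjoint sets of basis vectors of suitable sizes.

**Construction.** Fix $w$, and let
$$\mathcal N=\{\rho\subseteq\mathcal V\setminus\{w\}:\ \rho\cup\{w\}\notin\Delta\}.$$
The members of $\mathcal N$ are nonempty. For $v\ne w$, let $L_v$ be the $\mathbb F_3$-vector space whose basis consists of a symbol $g_{v,*}$ and symbols $g_{v,\rho}$ for $v\in\rho\in\mathcal N$. Put
$$L=\Big(\bigoplus_{v\ne w}L_v\Big)\Big/\Big\langle\sum_{v\in\rho}g_{v,\rho}:\rho\in\mathcal N\Big\rangle.$$
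The relations have disjoint supports. Hence $\bigoplus_{v\in\tau}L_v\to L$ is injective whenever $\tau\subseteq\mathcal V\setminus\{w\}$ contains no member of $\mathcal N$. This is the case if $\tau\cup\{w\}$ is a face.

Let $E$ be the free abelian group on the symbols $[v,g]$, for $v\ne w$ and $g\in L_v$. Let $\pi:E\to L$ send $[v,g]$ to the class of $g$. The set
$$Z=\{z\in\ker\pi:\ 0<\|z\|_\infty\le2\}$$
is finite and symmetric, and it contains each $[v,0]$. Define
$$S_v=U_v=\{[v,g]:g\in L_v\}\quad(v\ne w),$$
$$S_w=Z\cup\{2z:z\in Z\},\qquad U_w=S_w\cup\{0\}.$$

**Proof of (a).** If $w\notin\sigma$, the summands are disjoint sets of basis vectors. If $\sigma=\tau\cup\{w\}$ with $w\notin\tau$, apply $\pi$ to a sum. By the injectivity above, this determines the summands indexed by $\tau$, and hence also the remaining summand.

**Proof of (b).** There is nothing to prove if $w\notin\sigma$.

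For $z\in Z$ we have
$$0+0=z+(-z),\qquad 0+z=2z+(-z),\qquad 0+2z=z+z.$$
Thus $U_w+U_w=S_w+S_w$, and by induction $mU_w=mS_w$ for all $m\ge2$. This settles the case in which $w$ occurs at least twice.

Suppose that $w$ occurs exactly once, and let $\rho$ be the rest of $\sigma$. We must show that $U_\rho\subseteq U_\rho+S_w$. Take $u\in U_\rho$ with a representation as a sum, and modify it to an element $u'\in U_\rho$ as follows.

- If $\rho$ has no repeated vertex, then $\rho\in\mathcal N$. Replace each summand $[v,g]$ by $[v,g+g_{v,\rho}]$.
- If $v$ is repeated in $\rho$, take two summands $[v,g]$ and $[v,g']$. Choose $g''\in L_v\setminus\{g,g'\}$, and replace them by $[v,g'']$ and $[v,g+g'-g'']$.

In both cases $u'\ne u$, $\pi(u')=\pi(u)$ and $\|u-u'\|_\infty\le2$. So $u-u'\in Z\subseteq S_w$, as required. ∎

## 4. Proof of Theorem 1 for the integers

In this section, constants in $O(\cdot)$ depend only on $n$. Choose $\eta>0$ sufficiently small in terms of $n$ and $\varepsilon$, with $2/\eta$ an integer. We will then choose $\delta$, then $M$, and finally $C\ge1$.

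Condition (2) with $a=h-1$ and $b=h$ gives $d_h\ge Cd_{h-1}$ for $h\ge2$. Since $d_2\le d_1^2$ by (1), this also holds for $h=1$. Hence
$$x_1\ge x_2\ge\dots\ge x_n\ge C,$$
so all the $x_h$ may be assumed large in terms of $\eta$.

### Step 1. The complex

Divide $\{1,\dots,n\}$ into intervals by cutting between $h$ and $h+1$ whenever $x_{h+1}<\eta x_h$. Every vertex $v$ will have a *level* $\ell(v)\in\{1,\dots,n\}$. There are two kinds of vertices.

- **Main vertices.** There are $2/\eta$ at each level. For each interval $I$, the main vertices with level in $I$ form one block, of rank $\max I$.
- **Tuning vertices.** At level $h$ there are $2^h-1$ further blocks. Each consists of $h$ vertices of level $h$ and has rank $h$.

Every vertex satisfies $q(v)\ge\ell(v)$ and
$$\eta^nx_{\ell(v)}\le x_{q(v)}\le x_{\ell(v)}. \tag{3}$$

Let $\Delta$ consist of the sets $\sigma$ that lie in a single block and satisfy $|\sigma|\le\ell(v)$ for all $v\in\sigma$. There are only $2^{n-1}$ possible divisions into intervals. So it is enough to find a constant $C$ that works for a fixed division.

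### Step 2. Reduction to polynomial equations

Let $c$ be the constant of Lemma 7 for these blocks. Put
$$\lambda=\eta^{-n},\qquad\delta=\frac{\eta^2}{c\,n!\,|\mathcal V|\,\lambda}.$$
Take $M$, $S_v$ and $U_v$ from Lemma 8, and set
$$D_h=(\lambda x_h/M)^h=h!\,(\lambda/M)^h\,d_h.$$

The sequence $D$ satisfies $P(0,b,h)$ because the $x_h$ decrease. The ratios $D_h/d_h$ are constants already fixed. So for $C$ large enough, (2) implies that $D$ also satisfies $P(a,b,h)$ for $a\ge1$. Let $Q_v$ be the sets given by Lemma 7 for $D$. By (3),
$$|Q_v\times U_v|\ge\lambda x_{q(v)}\ge x_{\ell(v)},\qquad |Q_v\times S_v|\le c\delta\lambda x_{q(v)}\le\eta^2x_{\ell(v)}.$$

Consequently, for any integer *weights* $y_v$ with
$$\eta^2x_{\ell(v)}\le y_v\le x_{\ell(v)}, \tag{4}$$
we can choose sets $B_v$ with
$$Q_v\times S_v\subseteq B_v\subseteq Q_v\times U_v,\qquad|B_v|=y_v.$$
Let $(e_v)$ be the standard basis of $\mathbb Z^{\mathcal V}$, and define
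$$A=\bigcup_v\{e_v\}\times B_v.$$
Then $hA$ is the disjoint union of the sets $\{\sum_{v\in\sigma}e_v\}\times B_\sigma$, over all multisets $\sigma$ of size $h$.

If $\sigma$ is a face, then $Q_\sigma$ and $U_\sigma$ are direct, so $|B_\sigma|=\prod_{v\in\sigma}y_v$. If $\sigma$ is a nonface, then $B_\sigma=Q_\sigma\times S_\sigma$, whatever the choice of the $B_v$. Therefore
$$|hA|=\Phi_h(y):=J_h+\sum_{\sigma\in\Delta,\ |\sigma|=h}\ \prod_{v\in\sigma}y_v, \tag{5}$$
where the integer $J_h$ does not depend on $y$. By property 3 of Lemma 7,
$$0\le J_h\le|\mathcal V|^h\,cD_h\,(\delta M)^h=c\,h!\,(|\mathcal V|\lambda\delta)^hd_h\le\eta^2d_h. \tag{6}$$

It remains to solve $\Phi_h(y)=d_h$ for all $h$, subject to (4). By the definition of $\Delta$, the polynomial $\Phi_h$ involves only weights of level at least $h$. So the system is triangular. (A linear triangular system plays a similar role in [FKZ].)

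### Step 3. The tuning blocks

Fix $h$ and put $X=\lfloor\eta x_h\rfloor$. Index the tuning blocks of level $h$ by the pairs $(r,\omega)$ with $0\le r<h$ and $\omega\in\{0,1\}^r$. Write $|\omega|=\sum_i\omega_i$. Given *digits* $t_0,\dots,t_{h-1}\in\{0,\dots,X-1\}$, give the $h$ vertices of block $(r,\omega)$ the weights
$$2X+(-1)^{r-|\omega|}t_r,\qquad X+\omega_1,\ \dots,\ X+\omega_r,\qquad\underbrace{X,\dots,X}_{h-1-r}.$$
These lie in $[X,3X]$, so they satisfy (4). We have
$$\sum_{\omega\in\{0,1\}^r}(-1)^{r-|\omega|}\prod_{i=1}^r(X+\omega_i)=\big((X+1)-X\big)^r=1.$$
Hence the contribution of these blocks to $\Phi_h$ is a number independent of the digits, plus
$$\sum_{r=0}^{h-1}t_rX^{h-1-r}.$$
Starting from zero digits, we can therefore increase $\Phi_h$ by any integer in $[0,X^h)$.

### Step 4. Solving the system

We choose the weights at levels $h=n,n-1,\dots,1$ in turn, each time achieving $\Phi_h=d_h$. Tuning weights will be as in Step 3. Main weights of level $h$ will lie in $[\eta^2x_h,\eta x_h]$. Let $Y_h$ be the total weight of the vertices of level at least $h$, with $Y_{n+1}=0$.

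**Claim.** *For weights of this kind, $\Phi_h=d_h$ implies $Y_h\le(1+O(\eta))x_h$.*

Consider the block containing the main vertices of level $h$. Let $Y'$ be the total weight of its vertices of level at least $h$. Any $h$ of these vertices form a face, and each has weight at most $\eta x_h$. Summing over ordered $h$-tuples of distinct vertices gives
$$x_h^h=h!\,d_h\ge\max(0,\,Y'-h\eta x_h)^h.$$
So $Y'\le(1+n\eta)x_h$.

If a level $i$ lies in a later interval, then $x_i<\eta x_h$. The main vertices of all such levels thus have total weight at most $n(2/\eta)\eta^2x_h=O(\eta x_h)$. Finally, there are $O(1)$ tuning vertices of level at least $h$, each of weight at most $3\eta x_h$. This proves the claim.

Now suppose that the weights above level $h$ have been chosen. By the claim and (1),
$$Y_{h+1}\le(1-\varepsilon+O(\eta))x_h.$$
Set the digits at level $h$ to zero, and compare two choices of the main weights at level $h$.

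If they all equal $\lceil\eta^2x_h\rceil$, the total weight at level $h$ is $O(\eta x_h)$. Then $Y_h\le(1-\varepsilon/2)x_h$, and (6) gives
$$\Phi_h\le\eta^2d_h+\frac{Y_h^h}{h!}\le\Big(\eta^2+1-\frac\varepsilon2\Big)d_h<d_h.$$

If they all equal $X=\lfloor\eta x_h\rfloor$, then
$$\Phi_h\ge\binom{2/\eta}{h}X^h\ge\frac{\big((2/\eta-n)X\big)^h}{h!}>\frac{x_h^h}{h!}=d_h.$$

Pass from the first choice to the second by increasing one weight by $1$ at a time. Throughout, $Y_h\le4x_h$, so each step increases $\Phi_h$ by at most $(4x_h)^{h-1}$. Stop at the last moment when $\Phi_h\le d_h$. Since $x_h$ is large in terms of $\eta$,
$$0\le d_h-\Phi_h<(4x_h)^{h-1}\le X^h.$$
By Step 3, a choice of digits now gives $\Phi_h=d_h$ exactly. The values $\Phi_i$ for $i>h$ have not changed. This completes the induction, and (5) proves Theorem 1 for $\mathbb Z$. ∎

## 5. Arbitrary infinite abelian groups

Suppose first that $G$ has an element of infinite order, or elements of arbitrarily large order. Given a finite $A\subset\mathbb Z$, some homomorphism $\mathbb Z\to G$ is injective on $A\cup\dots\cup nA$. So Theorems 1 and 2 hold in $G$.

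Otherwise $G$ has bounded exponent and is a direct sum of cyclic groups. For some prime $p$ it then contains $\mathbb F_p^N$ for every $N$. (This reduction is also used in [K, FKZ].) We adapt the proof to $\mathbb F_p$-vector spaces.

**Lemma 7.** Replace $\mathbb Q$ by a finite field $\mathbb F$ of characteristic $p$ with $|\mathbb F|\ge|\mathcal V|$. Take $\kappa=1$, and let $W[r]$ be the direct sum of $\lceil\log_{|\mathbb F|}r\rceil$ copies of $W$. Then
$$r^{\dim W}\le|W[r]|\le(|\mathbb F|\,r)^{\dim W},\qquad Q_\sigma=\prod_mW_m[r_m].$$
The rest of the proof is unchanged, and the $Q_v$ are now subgroups. Theorem 2 follows as before.

**Lemma 8.** Take $L_v$, $L$ and $E$ to be $\mathbb F_p$-vector spaces, with the same generators and relations. Put $U_w=\ker\pi$ and $S_w=U_w\setminus\{0\}$. The group $U_w$ contains all the $[v,0]$, so it has at least four elements, and hence $S_w+S_w=U_w$.

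The remaining arguments are unchanged, except for the assertion $u'\neq u$ when a vertex is repeated. There the coefficient of $[v,g'']$ in $u'-u$ is $1$ or $2$. So the lemma holds in full for odd $p$. For $p=2$ it holds with (b) restricted to nonfaces without repeated vertices.

**Theorem 1 for odd $p$.** Take $e_v\in\mathbb F_p^{\mathcal V}$, and call $\sum_{v\in\sigma}e_v$ the *label* of $\sigma$. A set of $h$ distinct vertices does not share its label with any other multiset of size $h$. Thus the faces contribute to $hA$ exactly as before. The contributions of nonfaces may overlap one another, but their union does not depend on $y$. So (5) and (6) hold, and Steps 3 and 4 finish the proof.

**Theorem 1 for $p=2$.** For each $v\in\mathcal V$ add an isolated vertex $v^*$ to the complex, and put $Q_{v^*}=Q_v$. Apply Lemma 8 to the enlarged complex, and let $E$ now denote the finite space containing all the resulting sets. Define $B_v$ as before for $v\in\mathcal V$, and put
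$$B_{v^*}=(Q_v\times S_{v^*})\cup(\{0\}\times E).$$
Note that $B_{v^*}+B_{v^*}=Q_v\times E$. Form $A$ using all $2|\mathcal V|$ vertices. Faces of the original complex contribute as before. Let $\sigma$ be any other multiset of size $h$.

- Suppose that $v$ or $v^*$ is repeated in $\sigma$. Replace two copies of it by two copies of $v^*$. This preserves the label and $Q_\sigma$, and it enlarges $B_\sigma$ to $Q_\sigma\times E$. Since $Q_v+Q_v=Q_v$, this set has size at most $cD_{h-1}|E|$.
- Suppose that $\sigma$ has no repeated vertex. Then $B_\sigma$ is the union of $Q_\sigma\times S_\sigma$ and the sets $Q_\tau\times E$, where $\tau$ is obtained from $\sigma$ by deleting a nonempty set of starred vertices.

The union of these contributions is therefore independent of $y$. So (5) holds with
$$J_h\le(2|\mathcal V|)^hc\,\big(D_h(\delta M)^h+2^hD_{h-1}|E|\big).$$
Take $\delta$ to be a quarter of its previous value. The first term is then at most $\eta^2d_h/2$. Since $d_{h-1}\le d_h/C$, the same holds for the second term once $C$ is large. So (6) holds, and Steps 3 and 4 again finish the proof. ∎

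## 6. Graded domains

For finite $A\subset\mathbb Z$, the algebra $\Bbbk[t^aY:a\in A]\subset\Bbbk[t^{\pm1},Y]$, graded by degree in $Y$, is a standard graded domain with Hilbert function $|hA|$. This proves the converse part of Theorem 3.

For the inequalities we prove a linear form of Plünnecke's theorem. As in Petridis's work [Pe], we start from a subspace of minimal growth. A product of subspaces means the span of all products.

**Proposition 9.** *Let $V$ be a finite-dimensional subspace of a commutative $\Bbbk$-algebra, and let $X\ne0$ be a finite-dimensional subspace of a module over that algebra. Let $j\ge1$ and $\kappa>0$. Suppose that $\dim V^jX=\kappa^j\dim X$, and that $\dim V^jX'\ge\kappa^j\dim X'$ for all subspaces $X'\subseteq X$. Then*
$$\dim V^hX\le\kappa^h\dim X\qquad\text{for all }h\ge j.$$

*Proof.* Put $X_i=V^iX$. It suffices to show that $\dim X_{m+1}\le\kappa\dim X_m$ for all $m\ge j$. Suppose that this fails for some $m\ge j$.

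For subspaces $Z\subseteq X_m$ put $\phi(Z)=\dim VZ-\kappa\dim Z$. Choose a minimizer $Z$ of largest dimension. Since $\phi(X_m)>0=\phi(0)$, we have $Z\ne X_m$. For $0\le i\le m+1$ define
$$Z_i=\{x\in X_i:V^{m+1-i}x\subseteq VZ\},\qquad N_i=X_i/Z_i.$$
Then $Z_{m+1}=VZ$. Also $Z_m\supseteq Z$ and $VZ_m=VZ$, so $Z_m=Z$ by the choice of $Z$.

For $i\le m$, each element of $V$ induces a map $N_i\to N_{i+1}$, and no nonzero element of $N_i$ is annihilated by all of $V$. Since $N_m=V^mN_0$ is nonzero, so are $N_0,\dots,N_m$.

We claim that
$$\dim VW>\kappa\dim W\quad\text{for every nonzero subspace }W\subseteq N_i,\ \ 0\le i\le m. \tag{7}$$

For $i=m$, write $W=Z'/Z$. Then $\dim VW-\kappa\dim W=\phi(Z')-\phi(Z)>0$.

For $i<m$, use downward induction on $i$ and, for fixed $i$, induction on $\dim W$. Choose $v\in V$ with $vW\ne0$, and let $W'\subsetneq W$ be the kernel of $v$ on $W$. By commutativity, multiplication by $v$ maps $VW$ onto $V(vW)$ and annihilates $VW'$. Therefore
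$$\dim VW\ge\dim VW'+\dim V(vW)>\kappa\dim W'+\kappa\dim vW=\kappa\dim W.$$
This proves (7).

Applying (7) $j$ times gives $\dim N_j>\kappa^j\dim N_0$. On the other hand, the hypotheses give $\dim X_j=\kappa^j\dim X_0$ and
$$\dim Z_j\ge\dim V^jZ_0\ge\kappa^j\dim Z_0.$$
Subtracting gives $\dim N_j\le\kappa^j\dim N_0$, a contradiction. ∎

**Proof of Theorem 3.** Let $R$ be a standard graded domain with $V=R_1\neq0$. (We exclude the trivial case $R=\Bbbk$, which corresponds to the empty set.) Put $j=b-a$. Choose a nonzero subspace $X\subseteq R_a$ minimizing $\dim V^jX/\dim X$, and call the minimum $\kappa^j$. Then $0<\kappa^j\le d_b/d_a$. Multiplication by a nonzero element of $X$ embeds $R_h$ in $V^hX$. By Proposition 9,
$$d_h\le\kappa^h\dim X\le(d_b/d_a)^{h/j}\,d_a.$$
This is $P(a,b,h)$. ∎

## 7. Proofs of the corollaries

**Proof of Corollary 4.** Write $f(i)=\log d_i$.

First, the listed inequalities imply all the $P(a,b,h)$. Those with $a=0$ follow by chaining. For $a\le n-2$, the inequality $P(a,a+1,n)$ reads
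$$f(n)-f(a+1)\le(1-1/n)\big(f(n)-f(a)\big).$$
Starting from $f(n-1)\le f(n)$, downward induction shows that $f$ is nondecreasing. This gives the cases $b=h$.

If $d$ is a Plünnecke sequence, so is $(d_h^s)_h$ for every $s>0$. Suppose that $\prod|hA|^{\alpha_h}$ is bounded. Applying Theorem 2 and letting $s\to\infty$ shows that $\sum\alpha_hf(h)\le0$ on the cone defined by the list. Farkas' lemma gives the required representation. The converse is clear.

It remains to violate each listed inequality while keeping the others.

- For $d_{n-1}\le d_n$, take $f(i)=i$ for $i<n$ and $f(n)=0$.
- For $P(0,h-1,h)$, take $f(i)=i$ for $i<h$ and $f(i)=(1+\theta)i$ for $i\ge h$, with $\theta>0$ small.

For $P(a,b,h)$ with $1\le a<b<h$, put $f(i)=H-g(i)$ for $i\ge1$, where $H$ is large and
$$g(i)=\begin{cases}(2n)^{a-i},&i<a,\\ 1-(i-a)/h,&a\le i<h,\\ 0,&i\ge h.\end{cases}$$
The inequalities $P(0,i-1,i)$ hold strictly, and $f(n-1)\le f(n)$. For $1\le a'<b'<h'$, the inequality $P(a',b',h')$ reads
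$$\frac{g(a')-g(b')}{b'-a'}\ge\frac{g(a')-g(h')}{h'}.$$
There are four cases.

- If $a'<a$, it is strict because $g(b')\le g(a')/2n$.
- If $a\le a'<h\le b'$, it is strict because the numerators are equal and positive.
- If $a\le a'<b'<h$, the left side is $1/h$. The right side is smaller unless $(a',h')=(a,h)$, when equality holds.
- If $a'\ge h$, both sides vanish and $f(b)$ is not involved.

So decreasing $f(b)$ slightly violates $P(a,b,h)$ and no other listed inequality. ∎

For the last two corollaries, note that if $d_i\asymp k^i$ for all $i\le n$, then
$$\frac{d_b/d_a}{(d_h/d_a)^{(b-a)/h}}\asymp k^{a(b-a)/h}.$$
Hence (2) holds for all large $k$.

**Proof of Corollary 5.** Put $u_h=d_h/k^h$, and let
$$\Omega=\big\{(u_2,\dots,u_n)\in\mathbb R_{\ge0}^{n-1}:\ 1\ge(2!\,u_2)^{1/2}\ge\dots\ge(n!\,u_n)^{1/n}\big\}.$$
By (M), every sequence allowed by Macaulay's theorem gives a point within $o(1)$ of $\Omega$. By Theorem 1, for large $k$, every integer sequence whose point lies in a fixed compact subset of the interior of $\Omega$ is a growth sequence in $G$.

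The boundary of $\Omega$ has measure zero. So both counts equal $(\operatorname{vol}\Omega+o(1))\,k^{2+\dots+n}$. Substituting $u_h=\xi_h^h/h!$ gives
$$\operatorname{vol}\Omega=\int_{1\ge\xi_2\ge\dots\ge\xi_n\ge0}\ \prod_{h=2}^n\frac{\xi_h^{h-1}}{(h-1)!}\,d\xi=\prod_{h=2}^n\frac1{(h-1)!\,(h+\dots+n)}.\qquad∎$$

**Proof of Corollary 6.** Put $x=(h!\,m)^{1/h}$ and $n=\max(h,i)$. By (M), a set with $|hA|=m$ has $x_i\le x+O(1)$ if $i>h$, and $x_i\ge x-O(1)$ if $i<h$.

Conversely, fix a small $\varepsilon>0$ and put
$$d_r=\Big\lfloor\frac{\big((1-2\varepsilon)^{r-h}x\big)^r}{r!}\Big\rfloor\qquad(1\le r\le n).$$
Then $d_h=m$, and Theorem 1 realizes this sequence for all large $m$. Now let $\varepsilon\to0$. ∎

## 8. What remains open

Our results concern a fixed number $n$ of terms, and we have not tried to optimize the constants. Theorem 1 does not decide exact realizability inside its margins, where the answer depends on the group. For example, the constant sequence $(2,\dots,2)$ occurs in a group with an element of order two, but not in $\mathbb Z$. The constants in Macaulay's inequalities are asymptotically sharp by Corollary 6. It would be interesting to find the asymptotically sharp constants in $P(a,b,h)$ for $1\le a<b<h$ as $d_b/d_a\to\infty$.

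## References

[AS] A. Ageev and M. Sviridenko, Pipage rounding: a new method of constructing algorithms with proven performance guarantee, *J. Comb. Optim.* 8 (2004).

[E] S. Eliahou, Wilf's conjecture and Macaulay's theorem, *J. Eur. Math. Soc.* 20 (2018); arXiv:1703.01761.

[EM1] S. Eliahou and E. Mazumdar, Iterated sumsets and Hilbert functions, *J. Algebra* 593 (2022), 274–294; arXiv:2006.08998.

[EM2] S. Eliahou and E. Mazumdar, Optimal bounds on the growth of iterated sumsets in abelian semigroups, *Ann. Inst. Fourier* 75 (2025), 2321–2339.

[FKZ] J. Fox, N. Kravitz and S. Zhang, Finer control on relative sizes of iterated sumsets, *Electron. J. Combin.* 33 (2026); arXiv:2506.05691.

[HZ] D. Han and Q. Zhong, How iterated sumsets grow under the assumption of small doubling, arXiv:2610.15069.

[He] S. Hegde, An inverse and a stability result for Ruzsa's inequality on triple sumsets, arXiv:2510.20073.

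[K] N. Kravitz, Relative sizes of iterated sumsets, arXiv:2412.18598.

[L] C. Lecouvey, Plünnecke and Kneser type theorems for dimension estimates, arXiv:1109.0134.

[M] F. S. Macaulay, Some properties of enumeration in the theory of modular systems, *Proc. London Math. Soc.* 26 (1927).

[Pe] G. Petridis, New proofs of Plünnecke-type estimates for product sets in groups, *Combinatorica* 32 (2012).

[Pl] H. Plünnecke, Eine zahlentheoretische Anwendung der Graphentheorie, *J. Reine Angew. Math.* 243 (1970).

[Ra] I. Rajagopal, Possible sizes of sumsets, arXiv:2510.23022.

[Ru] I. Z. Ruzsa, Sumsets and structure, in *Combinatorial Number Theory and Additive Group Theory*, Birkhäuser, 2009.

[Sh] H. Shin, Iterated-sumset spectra: the complete exponent law and its rank geometry, arXiv:2609.01690.

[St] R. P. Stanley, Hilbert functions of graded algebras, *Adv. Math.* 28 (1978), 57–83.
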